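\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algpseudocode,algorithm}
\usepackage[T1]{fontenc}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{reptheorem}[1]{\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
\makeatother

\DeclareMathOperator*{\E}{\mathbf{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{define}{Definition}

\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Approximately Stable Participatory Budgeting\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
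In participatory budgeting, $n$ voters have additive utilities over $m$ projects of different costs, and a set of projects, called a committee, must be chosen within a budget. A committee is \emph{$c$-approximately stable} if no coalition can spend a $1/c$ fraction of its proportional share of the budget on a committee that all of its members strictly prefer. Jiang, Munagala, and Wang (STOC 2020) proved that such committees exist for a constant $c$, and asked whether one can be found efficiently. The known constructions range over exponentially many deviations.

We answer this question. We give a deterministic polynomial-time algorithm that finds an $11.15$-approximately stable committee for arbitrary additive utilities and arbitrary costs. Utilities are compared exactly: they are not scaled, and no extra project is granted. When voters care only about their favorite selected project, the same algorithm achieves $6.13$, improving on the previous polynomial-time factor of $11.6$.

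We also show that a constant factor is out of reach just beyond these classes. For submodular utilities with values in $\{0,\ldots,U\}$, a factor of $O(\log U)$ can be computed efficiently, and a factor below a constant times $\log U$ is NP-hard to achieve even for partition matroids.
\end{abstract}

\section{Introduction}
A city that puts part of its budget to a vote would like to promise that no group of residents could have done better by keeping its share of the money. This promise is \emph{core stability}. It protects every group at once, including groups that nobody thought of in advance and groups whose members like different projects.

The promise cannot always be kept exactly. Jiang, Munagala, and Wang~\cite{JMW} showed that it can be kept up to a constant factor in the size of the group, for all monotone preferences. However, their construction and its later improvements treat each possible deviation as a separate object, and there are exponentially many of these. They left open whether an efficient algorithm exists for approval elections and for participatory budgeting. The approval case with unit costs has since been solved~\cite{GSV,BGP}. In this paper, we solve the participatory budgeting case.

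\subsection{Committee Selection and Fairness Model}
We use the model of~\cite{JMW}. There is a set $\N=[n]$ of voters and a set $\C=[m]$ of candidates, or projects. Candidate $i$ has a rational weight $s_i>0$.\footnote{For additive, ranking, and submodular utilities, candidates of weight zero can be selected in advance. We then solve the instance given by the marginal utilities of the other candidates.} A \emph{committee} is a set $S\subseteq\C$, and its weight is $w(S)=\sum_{i\in S}s_i$. The budget is $K>0$. For a vector $x\in\mathbb{R}^m$, we write $w(x)=\sum_i s_ix_i$ and $x(S)=\sum_{i\in S}x_i$.

Voter $v$ has a monotone utility function $u_v:2^{\C}\to\mathbb{Z}_{\ge0}$ with $u_v(\varnothing)=0$. We write $T\succ_v S$ if $u_v(T)>u_v(S)$, and let $V(S,T)=|\{v\in\N : T\succ_v S\}|$. All numbers are given in binary.

\begin{define}[Approximate Stability~\cite{JMW}]
A committee $S$ with $w(S)\le K$ is \emph{$c$-approximately stable} if every committee $T$ with $V(S,T)>0$ satisfies
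\[
V(S,T)<c\cdot\frac{w(T)}{K}\cdot n .
\]
\end{define}

The case $c=1$ is the core. The definition uses only the order that each voter places on committees, so an arbitrarily small gain in utility is enough to make a voter deviate.

\subsection{Preference Classes}
Running time depends on how preferences are represented. We consider the following classes.
\begin{description}
\item[{\sc Participatory Budgeting.}] Voter $v$ has a value $u_{iv}\ge0$ for each candidate $i$, and $u_v(S)=\sum_{i\in S}u_{iv}$. This includes approval ballots, whether a voter counts her approved projects or the money spent on them.
\item[{\sc Ranking.}] Here $u_v(S)=\max_{i\in S}u_{iv}$. This includes {\sc Facility Location}, where each voter uses the nearest open facility.
\item[{\sc Submodular.}] Each $u_v$ is submodular and is given by a value oracle. A simple example is a \emph{partition utility}: the voter names disjoint sets of candidates, and gets one point for each of these sets that the committee meets.
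\end{description}

\subsection{Main Result}

\begin{theorem}
\label{thm:main}
For {\sc Participatory Budgeting} with arbitrary utilities and weights, an $11.15$-approximately stable committee can be computed in deterministic polynomial time.
\end{theorem}

To our knowledge, no polynomial-time algorithm with any constant factor was known. Deciding whether a given committee is in the core is coNP-complete~\cite{Brill}, and only a logarithmic approximation is known for its stability factor~\cite{Audit}. Our algorithm never solves this problem. It builds a system of prices together with the committee, and these prices certify the guarantee.

The same algorithm improves the best factor in a setting where efficient algorithms were already available. The previous polynomial-time factors for {\sc Ranking} with arbitrary weights were $32+\eps$~\cite{JMW} and $11.6$~\cite{SN}.

\begin{theorem}
\label{thm:ranking}
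For {\sc Ranking} and {\sc Facility Location} with arbitrary weights, a $6.13$-approximately stable committee can be computed in deterministic polynomial time.
\end{theorem}

\subsection{Techniques and Other Results}
\paragraph{Prices and Debts.} We look for a price for each voter and candidate, such that every committee that the voter prefers to ours costs her about one dollar or more, while no candidate collects much money relative to its weight. We build these prices in $O(\log n)$ steps. Each voter starts with a \emph{debt} of one dollar. A step adds candidates and raises prices, and the debt falls by an amount that the step is guaranteed to charge her for any better committee. The budgets of the steps are not fixed in advance: a step may spend more if it removes more debt. This outer loop, given in Section~\ref{sec:outer}, refines the iterated rounding of~\cite{JMW}, where a voter is either removed or kept in full.

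\paragraph{Cuts and Depth.} To compute a step, we measure how well a fractional committee $x$ supports a utility level $\theta$ by the least value that $x$ gives to a valid covering inequality for that level. We call this number the \emph{depth}. A small depth provides prices that are cheap for $x$ and expensive for every committee of utility at least $\theta$. A large depth implies that rounding $x$ is likely to reach utility $\theta$, with no loss. Most importantly, depth is concave in $x$. We can therefore average the fractional committees produced by a multiplicative weights procedure, average the prices as well, and retain the relation between them at all utility levels simultaneously. This is done in Section~\ref{sec:step}. In Section~\ref{sec:classes}, we supply the inequalities for additive and ranking preferences.

\paragraph{Beyond Additive Utilities.} Section~\ref{sec:ext} extends the method to explicit lists of deviations, to complements, and to submodular utilities. In the last case, we show the following.

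\begin{theorem}
\label{thm:submodular}
For {\sc Submodular} utilities with values in $\{0,\ldots,U\}$, where $U\ge2$, an $O(\log U)$-approximately stable committee can be computed in expected polynomial time.
\end{theorem}

The logarithm cannot be avoided, even when the optimization problem of each single voter is trivial. In particular, the general existence theorem of~\cite{JMW} has no efficient counterpart.

\begin{theorem}[Proved in Appendix~\ref{app:hard}]
\label{thm:hard}
Fix integers $U$ and $c$ with $1\le c\le\frac18\ln(U/2)$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm finds a $c$-approximately stable committee for unit weights and partition utilities with values in $\{0,\ldots,U\}$.
\end{theorem}

Our results concern computation. We do not determine the least $c$ for which a $c$-approximately stable committee always exists; see Section~\ref{sec:open}.

\subsection{Related Work}
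\paragraph{Approximate Stability.} Building on the stable lotteries of~\cite{CJMW}, Jiang, Munagala, and Wang~\cite{JMW} proved existence with $c=32$ for all monotone preferences, and showed that no factor below $2$ is possible. Song and Nguyen~\cite{SN} improved $32$ to $6.24$ by a fixed-point argument. They also gave a factor of $11.6$ in time polynomial in the number of deviations considered. For {\sc Ranking} with unit weights, Charikar et al.~\cite{Six} proved existence with $c=9.8217$, and the method of Song, Nguyen, and Lin~\cite{SNL} gives $4.911$ through Kakutani's theorem (see~\cite{CRW}). Our prices decrease linearly with depth. Convex price functions of this kind appear in~\cite{Six}, and the linear one corresponds to the uniform incomes behind the linear program of~\cite{SN}. Those works put a price on each deviation, whereas we put prices on individual candidates.

\paragraph{Approval Elections and Other Relaxations.} For approval ballots and unit weights, Gao, Sun, and Vondr\'ak~\cite{GSV} computed an approximately stable committee with a factor of about $3.65$, and Becker, Greger, and Peters~\cite{BGP} showed that an exactly stable one exists and can be found in polynomial time. For general additive utilities, earlier work relaxes the comparison of utilities: a deviating voter must gain a multiplicative factor, or more than the value of an extra project, or both~\cite{FMS,PPS,MSWW}. Recently, Skowron~\cite{Skowron} proved existence with one extra project and no other loss. These notions are incomparable to ours, since a single project may account for most of a voter's utility.

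\paragraph{Prices and Covering Inequalities.} The use of personal prices to certify the core goes back to the Lindahl equilibrium~\cite{Foley}; a version for integral committees appears in~\cite{Audit}. Our cuts for additive utilities are the knapsack-cover inequalities of Carr et al.~\cite{CFLP}, whose randomized rounding is a familiar tool in approximation algorithms (see, e.g.,~\cite{BGK}). Our cuts for submodular utilities are those of Wolsey~\cite{Wolsey}.

\section{From Prices to Stable Committees}
\label{sec:outer}
In this section, we reduce the problem to that of computing a single step. The reduction uses only monotonicity.

\subsection{Good Steps}
A \emph{debt vector} is a vector $d\in\mathbb{Q}_{\ge0}^n$. We use the corresponding capital letter for its sum, as in $D=\sum_v d_v$.

\begin{define}[Step]
\label{def:step}
Let $d$ be a debt vector and let $p>0$. A \emph{step} for $(d,p)$ consists of a committee $S$, a price vector $\pi_v\in\mathbb{Q}_{\ge0}^m$ for each voter, and a new debt vector $d'$, such that
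\begin{align}
\sum_{v}\pi_{v,i}&\le p\, s_i &&\text{for every candidate } i, \label{eq:capacity}\\
\pi_v(T)&\ge d_v-d'_v &&\text{for every voter $v$ and every } T\succ_v S. \label{eq:protect}
\end{align}
For constants $\lambda>0$ and $q\in(0,1)$, the step is \emph{$(\lambda,q)$-good} if
\begin{equation}
p\cdot w(S)+\lambda D'\le\lambda q D. \label{eq:good}
\end{equation}
\end{define}

\subsection{Algorithm}
Fix rational constants $\lambda$ and $q$. Let $c_0=\frac{\lambda q}{1-q}$, and fix a constant $c>c_0$. Algorithm~\ref{alg:outer} takes good steps with geometrically decreasing values of $p$.

\begin{algorithm}[htbp]
\caption{Iterated Pricing}
\label{alg:outer}
\begin{algorithmic}[1]
\State $t\gets0$; \ $d^{(0)}\gets(1,\ldots,1)$; \ $p^*\gets c_0n/K$.
\While{$D^{(t)}\ge1-c_0/c$}
\State Compute a $(\lambda,q)$-good step $(S^{(t)},\pi^{(t)},d^{(t+1)})$ for $\big(d^{(t)},\,(1-q)q^tp^*\big)$.
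\State $t\gets t+1$.
\EndWhile
\State \Return the union $S$ of the committees $S^{(t)}$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}
\begin{lemma}
\label{lem:outer}
Algorithm~\ref{alg:outer} takes $O(\log n)$ steps and returns a $c$-approximately stable committee.
\end{lemma}
\begin{proof}
By (\ref{eq:good}), we have $D^{(t+1)}\le qD^{(t)}$, which bounds the number of steps. The same inequality gives
\[
w(S^{(t)})\le\frac{\lambda\,(qD^{(t)}-D^{(t+1)})}{(1-q)q^tp^*}
=\frac{c_0}{p^*}\left(\frac{D^{(t)}}{q^t}-\frac{D^{(t+1)}}{q^{t+1}}\right).
\]
The right side telescopes, so $w(S)\le c_0n/p^*=K$.

Let $\pi_v=\sum_t\pi^{(t)}_v$. By (\ref{eq:capacity}), every committee $T$ satisfies $\sum_v\pi_v(T)\le p^*w(T)$. If $T\succ_vS$, then $T\succ_vS^{(t)}$ for every $t$ by monotonicity. Summing (\ref{eq:protect}) over $t$ shows that $\pi_v(T)$ is at least $1$ minus the final debt of $v$, which exceeds $c_0/c$. Hence, if $V(S,T)>0$, then
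\[
\frac{c_0}{c}\cdot V(S,T)<p^*w(T)=c_0\cdot\frac{w(T)}{K}\cdot n. \qedhere
\]
\end{proof}

\section{Computing a Good Step}
\label{sec:step}

\subsection{Cuts and Depth}
For $x\in\mathbb{Q}^m_{\ge0}$, let $S_x$ be the random committee that contains each candidate $i$ independently with probability $\min(1,x_i)$. The next definition collects what we need to know about a class of utilities.

\begin{define}[Cut System]
\label{def:cuts}
Let $f:[0,\infty)\to[0,\infty)$ be non-increasing. A \emph{cut system with tail $f$} assigns to each utility $u$ in the class, and to each \emph{level} $\theta\in\{1,\ldots,u(\C)+1\}$, a finite nonempty set $\K(\theta)\subseteq\mathbb{Q}^m_{\ge0}$ of \emph{cuts}, each of polynomial bit length. The \emph{depth} of $x$ at level $\theta$ is
\[
\rho(x,\theta)=\min_{\kappa\in\K(\theta)}\kappa\cdot x,
\]
and we set $\rho(x,0)=\infty$. We require the following for every fixed $\eps\in(0,\frac12]$.
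\begin{itemize}
\item (Validity) If $\kappa\in\K(\theta)$ and $u(T)\ge\theta$, then $\kappa(T)\ge1$. Further, $\K(\theta)\subseteq\K(\theta+1)$, and $0\in\K(u(\C)+1)$.
\item (Separation) Given $x$ and $\theta$, we can find $\kappa\in\K(\theta)$ with $\kappa\cdot x\le(1+\eps)\rho(x,\theta)$ in polynomial time.
\item (Rounding) Given $x$ and $\theta\le u(\C)$, there is a function $Z$ with $Z(S_x)\ge\one[u(S_x)<\theta]$ surely, and $\E[Z(S_x)]\le(1+\eps)f(\rho(x,\theta))$. Its expectation, conditioned on the inclusion or exclusion of any given candidates, can be computed in polynomial time.
\end{itemize}
\end{define}

Depth is non-increasing in $\theta$. As a minimum of linear functions, it is concave in $x$. We write $\K_v$ and $\rho_v$ for the cuts and depth of voter $v$. The rest of this section proves the following.

\begin{theorem}
\label{thm:general}
Suppose that a class of utilities has a cut system with tail $f$. Fix rationals $0<a<b$ and $q\in(0,1)$, and let
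\[
\gamma=\frac{b^2}{2(b-a)},\qquad \sigma=\frac{1}{b-a}\int_a^bf(t)\,\mathrm{d}t .
\]
If $\sigma<q$, then for any constant $c>\frac{\gamma q}{(1-q)(q-\sigma)}$, a $c$-approximately stable committee can be computed in deterministic polynomial time.
\end{theorem}

Choose a rational $\lambda>\frac{\gamma}{q-\sigma}$ with $\frac{\lambda q}{1-q}<c$. Then $\gamma+\lambda\sigma<\lambda q$, so we can fix an integer $M\ge2$ such that $\eps=1/M$ satisfies
\begin{equation}
(1+\eps)^3(\gamma+\lambda\sigma)\le\lambda q. \label{eq:eps}
\end{equation}
By Lemma~\ref{lem:outer}, it suffices to compute a $(\lambda,q)$-good step for a given pair $(d,p)$ with $D>0$.

\subsection{Balancing the Prices}
We first show that prices that are low on average can be turned into prices that are low on every candidate. The proof is a standard multiplicative weights argument~\cite{AHK}.

\begin{lemma}
\label{lem:mw}
Let $H,p>0$ and $\eps\in(0,\frac12]$. Suppose that a procedure, possibly randomized, answers each query $x\in\mathbb{Q}_{>0}^m$ with a vector $P\in\mathbb{Q}^m_{\ge0}$ such that $P\cdot x\le H$. Then we can make $J=O(m^2/\eps^3)$ adaptive queries $x^1,\ldots,x^J$, each of weight $(1+\eps)H/p$, whose answers satisfy $\frac1J\sum_jP^j_i\le p\,s_i$ for every $i$.
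\end{lemma}
\begin{proof}
Let $\eta=\eps/4$, $\beta=\eta^2/m$, $W=(1+\eps)H/p$, and $J=\lceil m^2/\eta^3\rceil$. Maintain numbers $\omega_i$, initially $1$. In round $j$, let $z_i=\omega_i/\sum_{i'}\omega_{i'}$ and $y_i=(1-\eta)z_i+\eta/m$, and query $x^j_i=Wy_i/s_i$. This vector has weight $W$. Given the answer $P^j$, put $g_i^j=\frac{WP^j_i}{Hs_i}$ and multiply $\omega_i$ by $1+\beta g^j_i$.

We have $y\cdot g^j=P^j\cdot x^j/H\le1$. Hence $z\cdot g^j\le\frac1{1-\eta}$ and $g^j_i\le m/\eta$. The first bound shows that at the end, $\sum_i\omega_i\le m\exp\big(\frac{\beta J}{1-\eta}\big)$. The second gives $\beta g_i^j\le\eta$, so that $\omega_i\ge\exp\big((1-\eta)\beta\sum_jg^j_i\big)$. Therefore,
\[
\frac1J\sum_jg_i^j\le\frac1{(1-\eta)^2}+\frac{\ln m}{(1-\eta)\beta J}\le\frac{1+\eta}{(1-\eta)^2}\le1+\eps,
\]
where the last step uses $\eta\le\frac18$. Multiplying by $Hs_i/W$ completes the proof.
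\end{proof}

\subsection{Algorithm}
\paragraph{Answering a Query.} Let $\delta=b/M$. Given $x$, for each voter $v$ and each $k\in[M]$, we find a level $\theta_{v,k}\ge1$ and a cut $\kappa_{v,k}\in\K_v(\theta_{v,k})$ with
\begin{equation}
\kappa_{v,k}\cdot x\le(1+\eps)k\delta\qquad\text{and}\qquad\rho_v(x,\theta_{v,k}-1)>k\delta. \label{eq:search}
\end{equation}
This is done by binary search. We maintain a lower level whose depth exceeds $k\delta$, initially $0$, and an upper level with a known cut of value at most $(1+\eps)k\delta$, initially $u_v(\C)+1$. At the middle level we call the separation routine. If its cut has value at most $(1+\eps)k\delta$, this level becomes the upper one. Otherwise its depth exceeds $k\delta$, and it becomes the lower one. We stop when the two levels are adjacent.

The answer to the query is $P=\frac{\delta}{b-a}\sum_vd_v\sum_k\kappa_{v,k}$. By (\ref{eq:search}),
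\[
P\cdot x\le(1+\eps)\,\frac{\delta^2}{b-a}\cdot\frac{M(M+1)}2\cdot D=(1+\eps)^2\gamma D .
\]

\paragraph{Prices.} Apply Lemma~\ref{lem:mw} with $H=(1+\eps)^2\gamma D$. Using the superscript $j$ for the $j$-th query, define
\[
\bar x=\frac1J\sum_jx^j,\qquad
\pi_v=\frac{d_v\,\delta}{(b-a)J}\sum_{j,k}\kappa^j_{v,k},\qquad
h_v(\theta)=\frac{\delta}{(b-a)J}\,\big|\{(j,k):\theta^j_{v,k}\le\theta\}\big| .
\]
The lemma gives (\ref{eq:capacity}), as well as
\begin{equation}
p\cdot w(\bar x)=(1+\eps)^3\gamma D. \label{eq:weight}
\end{equation}

\paragraph{New Debts.} Let $R_v(\theta)=\max(0,1-h_v(\theta))$. This function is non-increasing and takes values in $[0,1]$. It vanishes at $u_v(\C)+1$, where $h_v$ equals $\frac b{b-a}$. For a committee $S$, we set
\[
d'_v=d_v\cdot R_v(u_v(S)+1).
\]
By validity, $\pi_v(T)\ge d_vh_v(u_v(T))$ for every $T$. If $T\succ_vS$, this is at least $d_vh_v(u_v(S)+1)\ge d_v-d_v'$. Thus (\ref{eq:protect}) holds for \emph{any} choice of $S$. It remains to choose $S$ so that the step is good, and we do so by rounding $\bar x$.

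\subsection{Analysis}
The key point is that a level which the average prices fail to protect must be deep for the average committee.

\begin{claim}
\label{claim:depth}
If $\theta\ge1$ and $R_v(\theta)>0$, then $\rho_v(\bar x,\theta)\ge a+(b-a)R_v(\theta)$.
\end{claim}
\begin{proof}
Fix $j$. If $k\delta\ge\rho_v(x^j,\theta)$, then $\theta^j_{v,k}\le\theta$, by (\ref{eq:search}) and because depth is non-increasing in the level. At least $(b-\rho_v(x^j,\theta))/\delta$ values of $k\in[M]$ have this property. Averaging over $j$ and using concavity,
\[
(b-a)\,h_v(\theta)\ge b-\frac1J\sum_j\rho_v(x^j,\theta)\ge b-\rho_v(\bar x,\theta).
\]
Substituting $h_v(\theta)=1-R_v(\theta)$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $1\le\theta\le u_v(\C)$, let $\alpha_{v,\theta}=R_v(\theta)-R_v(\theta+1)\ge0$. For each voter, at most $JM$ of these numbers are nonzero. Let $Z_{v,\theta}$ be the function given by the rounding property for $\bar x$ and $\theta$. For every outcome $S$ of $S_{\bar x}$,
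\[
R_v(u_v(S)+1)=\sum_\theta\alpha_{v,\theta}\,\one[u_v(S)<\theta]\le\sum_\theta\alpha_{v,\theta}Z_{v,\theta}(S).
\]
By Claim~\ref{claim:depth}, the expectation of the right side is at most
\[
(1+\eps)\sum_\theta\alpha_{v,\theta}\,f\big(a+(b-a)R_v(\theta)\big)\le(1+\eps)\int_0^1f\big(a+(b-a)z\big)\,\mathrm{d}z=(1+\eps)\sigma .
\]
The inequality holds because $f$ is non-increasing and the intervals $(R_v(\theta+1),R_v(\theta)]$ are disjoint subsets of $[0,1]$. Now consider
\[
\Phi(S)=p\cdot w(S)+\lambda\sum_vd_v\sum_\theta\alpha_{v,\theta}Z_{v,\theta}(S),
\]
which bounds the left side of (\ref{eq:good}) from above. By (\ref{eq:weight}) and (\ref{eq:eps}),
\[
\E[\Phi(S_{\bar x})]\le(1+\eps)^3\gamma D+(1+\eps)\lambda\sigma D\le\lambda qD .
\]
The function $\Phi$ has polynomially many terms, and we can compute their conditional expectations. Fixing the candidates one at a time, without increasing the conditional expectation, yields an outcome $S$ with $\Phi(S)\le\lambda qD$. This is a good step.

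All numbers have polynomial length. The length of a cut does not depend on the query, each $\omega_i$ in Lemma~\ref{lem:mw} is a product of $J$ factors of polynomial length, and each debt is a product of $O(\log n)$ values of the functions $R_v$.
\end{proof}

\section{Additive and Ranking Preferences}
\label{sec:classes}
We now construct the cut systems. We fix a voter and omit her index.

\subsection{Participatory Budgeting}
\begin{lemma}
\label{lem:additive}
Additive utilities have a cut system with tail $f(t)=(2+t)e^{-t}$.
\end{lemma}
\begin{proof}
For $B\subseteq\C$ and an integer $r\ge1$, define
\[
\kappa^{B,r}_i=\begin{cases}0&\text{if } i\in B,\\ \min(1,u_i/r)&\text{if } i\notin B,\end{cases}
\qquad\qquad \K(\theta)=\{\kappa^{B,r}: u(B)+r\le\theta\}.
\]

\emph{Validity.} If $u(T)\ge\theta\ge u(B)+r$, then $u(T\setminus B)\ge r$, and so $\kappa^{B,r}(T)\ge1$. The sets $\K(\theta)$ are nested, all of them contain $\kappa^{\varnothing,1}$, and the last contains $\kappa^{\C,1}=0$.

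\emph{Separation.} Let $\eps'=\eps/3$. Replacing $r$ by an integer $r'\in[r/(1+\eps'),r]$ keeps a cut in $\K(\theta)$, and increases its value by a factor of at most $1+\eps'$. So we need only try the polynomially many integers $r=\lceil(1+\eps')^\ell\rceil\le\theta$, for $\ell\ge0$. For a fixed $r$, choosing $A=\C\setminus B$ means minimizing $\sum_{i\in A}x_i\min(1,u_i/r)$ subject to $u(A)\ge u(\C)-\theta+r$. This is a minimum knapsack problem, which can be solved within a factor of $1+\eps'$ in polynomial time~\cite{GL}. The total loss is $(1+\eps')^2\le1+\eps$.

\emph{Rounding.} Let $B=\{i:x_i\ge1\}$, so that $B\subseteq S_x$ surely. If $u(B)\ge\theta$, take $Z=0$. Otherwise, let $r=\theta-u(B)$, $\kappa=\kappa^{B,r}$, and $\mu=\kappa\cdot x\ge\rho(x,\theta)$. Obtain $\tilde\kappa$ by rounding each entry of $\kappa$ down to a multiple of $\frac{\eps}{2m}$, and let $\tilde\mu=\tilde\kappa\cdot x$. Since $x_i<1$ outside $B$, we have $\mu-\eps/2\le\tilde\mu\le\mu$. Define
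\[
Z(S)=\max\big(0,\,2-\tilde\kappa(S)\big).
\]
If $u(S_x)<\theta$, then $u(S_x\setminus B)<r$, so $\tilde\kappa(S_x)<1$ and $Z(S_x)\ge1$. The sum $\tilde\kappa(S_x)$ takes $O(m^2/\eps)$ values, so its conditional distributions can be computed by dynamic programming.

To bound $\E[Z(S_x)]$, we use a standard comparison with Poisson variables. Let $X$ take values in $[0,1]$, let $Y$ be Poisson with the same mean, and let $g$ be convex. The line through $(0,g(0))$ and $(1,g(1))$ lies weakly above $g$ on $[0,1]$, and weakly below $g$ at every integer. Hence $\E[g(X)]\le\E[g(Y)]$. Now $\tilde\kappa(S_x)$ is a sum of independent variables in $[0,1]$ with total mean $\tilde\mu$. Replacing them one at a time by independent Poisson variables, we get
\[
\E[Z(S_x)]\le\E\big[\max(0,2-\mathrm{Poisson}(\tilde\mu))\big]=(2+\tilde\mu)e^{-\tilde\mu}\le e^{\eps/2}f(\mu)\le(1+\eps)f(\rho(x,\theta)).
\]
The last step uses that $f$ is decreasing.
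\end{proof}

\begin{reptheorem}{thm:main}
For {\sc Participatory Budgeting} with arbitrary utilities and weights, an $11.15$-approximately stable committee can be computed in deterministic polynomial time.
\end{reptheorem}
\begin{proof}
Apply Theorem~\ref{thm:general} and Lemma~\ref{lem:additive} with $a=3.1$, $b=8.3$, and $q=0.23$. Then
\[
\gamma=\frac{8.3^2}{10.4}<6.625,\qquad\sigma=\frac{6.1\,e^{-3.1}-11.3\,e^{-8.3}}{5.2}<0.0524,
\]
and $\frac{\gamma q}{(1-q)(q-\sigma)}<\frac{6.625\cdot0.23}{0.77\cdot0.1776}<11.15$.
\end{proof}

The final prices are explicit nonnegative combinations of cuts $\kappa^{B,r}$. Given the list of pairs $(B,r)$ and their coefficients, anyone can check the guarantee in polynomial time.

\subsection{Ranking}
\begin{reptheorem}{thm:ranking}
For {\sc Ranking} and {\sc Facility Location} with arbitrary weights, a $6.13$-approximately stable committee can be computed in deterministic polynomial time.
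\end{reptheorem}
\begin{proof}
Let $A_\theta=\{i:u_i\ge\theta\}$, and let $\K(\theta)$ consist of the indicator vectors of $A_1,\ldots,A_\theta$. These cuts are valid, and $\rho(x,\theta)=x(A_\theta)$, so separation is immediate. For rounding, let $Z(S)=\one[S\cap A_\theta=\varnothing]$. Its conditional expectations are products, and
\[
\E[Z(S_x)]=\prod_{i\in A_\theta}\big(1-\min(1,x_i)\big)\le e^{-\rho(x,\theta)}.
\]
This is a cut system with tail $e^{-t}$. Apply Theorem~\ref{thm:general} with $a=1.1$, $b=3.8$, and $q=0.34$. Then $\gamma<2.675$ and $\sigma=(e^{-1.1}-e^{-3.8})/2.7<0.1151$, and $\frac{2.675\cdot0.34}{0.66\cdot0.2249}<6.13$.
\end{proof}

\section{Extensions}
\label{sec:ext}

\subsection{Explicit Deviations and Complements}
\noindent{\bf Explicit Deviations.} Suppose preferences are arbitrary and monotone, and we need stability only against the committees in a given list $\T$. Treat each nonempty $T\in\T$ as a candidate of weight $w(T)$, which voter $v$ values at $u_v(T)$. Apply Theorem~\ref{thm:ranking}, and return the union of the selected committees. The union has weight at most $K$, and each voter likes it at least as much as any of its parts. We obtain the following improvement of the factor $11.6$ in~\cite{SN}.

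\begin{corollary}
For any monotone preferences, a committee that is $6.13$-approximately stable against all $T\in\T$ can be computed in time polynomial in the input size and $|\T|$.
\end{corollary}

\noindent{\bf Complements.} Suppose each utility is the minimum of at most $L$ additive functions, as when a voter needs several kinds of service and judges a committee by the weakest one. Let $\K(\theta)$ be the union of the sets of cuts of the $L$ functions. These cuts are valid, the depth is the least of the $L$ depths, and we can take $Z$ to be the sum of the $L$ functions from Lemma~\ref{lem:additive}. Since $(2+t)e^{-t}\le2e^{-t/2}$, this is a cut system with tail $2Le^{-t/2}$. Taking $a=\lceil2\ln(8L)\rceil$, $b=2a$, and $q=\frac12$ gives $\gamma=2a$ and $\sigma\le\frac14$. With $\lambda=5\gamma$, inequality (\ref{eq:eps}) holds for an $\eps$ independent of $L$.

\begin{corollary}
\label{cor:min}
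If each utility is the minimum of at most $L\ge2$ additive functions, an $O(\log L)$-approximately stable committee can be computed in deterministic polynomial time.
\end{corollary}

Appendix~\ref{app:hard} shows that this dependence on $L$ is also necessary.

\subsection{Submodular Utilities}
For submodular utilities we do not have a separation routine. Instead, we find the cuts while sampling the committee.

\begin{lemma}
\label{lem:sample}
Let $L=\lceil\ln(8U^2)\rceil$. Given $x$, we can sample in expected polynomial time a committee $S$ with $\E[w(S)]\le L\cdot w(x)$, and vectors $\kappa_v\ge0$ with $\kappa_v\cdot x\le1$, and mark some voters as \emph{successful}. Each voter is successful with probability at least $\frac78$. If $v$ is successful, then $\kappa_v(T)\ge1$ for all $T\succ_vS$.
\end{lemma}
\begin{proof}
Let $B_0=\{i:x_i\ge1\}$. For $0\le t<mL$, obtain $B_{t+1}$ from $B_t$ by adding at most one candidate, where each $i\notin B_0$ is drawn with probability $x_i/m$. Let $S=B_{mL}$. Candidate $i$ lies in $S$ with probability at most $Lx_i$, which gives the bound on the weight.

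Fix a voter $v$ and a level $1\le\theta\le u_v(\C)$. The function $g=\min(u_v,\theta)$ is monotone and submodular. Let $r_t=\theta-g(B_t)$. When $r_t>0$, define
\[
\kappa^{\theta,t}_i=\frac{g(B_t\cup\{i\})-g(B_t)}{r_t}.
\]
By submodularity, $\kappa^{\theta,t}(T)\ge1$ whenever $u_v(T)\ge\theta$. Also, $\E[r_{t+1}\mid B_0,\ldots,B_t]=r_t\,(1-\kappa^{\theta,t}\cdot x/m)$.

Call $\theta$ \emph{bad} if $u_v(S)<\theta$ and $\kappa^{\theta,t}\cdot x>1$ for all $t<mL$. Let $Y_t=r_t$ if $r_t>0$ and $\kappa^{\theta,t'}\cdot x>1$ for all $t'<t$, and let $Y_t=0$ otherwise. Then $\E[Y_{t+1}]\le(1-\frac1m)\E[Y_t]$. A bad level has $Y_{mL}\ge1$, so $\theta$ is bad with probability at most $Ue^{-L}$. By a union bound, some level is bad with probability at most $U^2e^{-L}\le\frac18$.

If $u_v(S)=u_v(\C)$, then $v$ is successful with $\kappa_v=0$. Otherwise let $\theta=u_v(S)+1$. If this level is not bad, then $v$ is successful, and $\kappa_v$ is a vector $\kappa^{\theta,t}$ with $\kappa^{\theta,t}\cdot x\le1$. If it is bad, then $v$ is unsuccessful and $\kappa_v=0$.
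\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:submodular}]
Given $(d,p)$, apply Lemma~\ref{lem:mw} with $H=D$ and $\eps=\frac12$. We answer query $x^j$ by running Lemma~\ref{lem:sample}, which gives $S^j$ and $\kappa_v^j$, and returning $\sum_vd_v\kappa^j_v$. The prices $\pi_v=\frac{d_v}J\sum_j\kappa^j_v$ then satisfy (\ref{eq:capacity}).

Let $S$ be a uniformly random member of the list $S^1,\ldots,S^J$. Let $d_v'$ be $d_v$ times the fraction of indices $j$ for which $v$ was unsuccessful or $S^j\succ_vS$. If $T\succ_vS$, every other index $j$ has $T\succ_vS^j$ and hence $\kappa^j_v(T)\ge1$. So (\ref{eq:protect}) holds.

For two independent uniform members of the list, $v$ strictly prefers the first with probability at most $\frac12$. Hence $\E[D']\le(\frac18+\frac12)D$. Also, $\E[p\cdot w(S)]\le\frac32LD$. With $\lambda=12L$, we get $\E[p\cdot w(S)+\lambda D']\le\frac34\lambda D$. By Markov's inequality, the step is $(\lambda,\frac78)$-good with probability at least $\frac17$. We can test (\ref{eq:good}) and repeat until it holds. Lemma~\ref{lem:outer} now applies with $c_0=84L$ and $c=2c_0$.
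\end{proof}

\section{Open Questions}
\label{sec:open}
\begin{itemize}
\item What is the least $c$ for which a $c$-approximately stable committee always exists? We do not settle this, even for {\sc Ranking}.
\item Can the factor $4.911$ for {\sc Ranking} with unit weights~\cite{SNL,CRW} be achieved in polynomial time? That proof uses prices that drop abruptly at a threshold, while the averaging in Claim~\ref{claim:depth} needs prices that are convex in the depth.
\item Is {\sc Participatory Budgeting} harder than {\sc Ranking}? The gap between our two constants comes entirely from the factor $2+t$ in Lemma~\ref{lem:additive}, and stronger cuts may reduce it.
\item Is there a sequential rule, simple enough to explain to voters, that achieves a constant factor for all additive utilities?
\end{itemize}

\appendix
\section{Hardness Beyond Additive Utilities}
\label{app:hard}
We use the theorem of Dinur and Steurer~\cite{DS}: for every fixed $\alpha>0$, it is NP-hard to approximate {\sc Set Cover} with $N$ elements within a factor of $(1-\alpha)\ln N$.

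\begin{reptheorem}{thm:hard}
Fix integers $U$ and $c$ with $1\le c\le\frac18\ln(U/2)$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm finds a $c$-approximately stable committee for unit weights and partition utilities with values in $\{0,\ldots,U\}$.
\end{reptheorem}
\begin{proof}
Suppose such an algorithm exists. Consider a {\sc Set Cover} instance with $N$ elements and optimum $k$. We may assume $k$ is known, by trying all values and keeping the smallest cover found. We first show how to cover all but a $2/U$ fraction of any nonempty set $X$ of elements with at most $4ck$ sets.

Take $U$ disjoint copies of the family of sets as the candidates, each of weight $1$, and let $K=2cUk$. Create one voter for each tuple $(e_1,\ldots,e_U)\in X^U$; there are polynomially many since $U$ is fixed. Her $j$-th part consists of the sets in copy $j$ that contain $e_j$, and her utility is the number of her parts that the committee meets.

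Let $S$ be a $c$-approximately stable committee, and let $T$ consist of an optimal cover in each copy. Every voter has utility $U$ for $T$, and $w(T)=Uk$. Stability therefore implies that more than half of the voters have utility $U$ for $S$. In other words, $\prod_j\phi_j>\frac12$, where $\phi_j$ is the fraction of $X$ covered by the members of $S$ in copy $j$. Since $|S|\le2cUk$, at least $U/2$ copies contain at most $4ck$ members of $S$. One of these copies has $\phi_j\ge2^{-2/U}\ge1-2/U$, as required.

Repeating this on the uncovered elements covers everything within $1+\ln N/\ln(U/2)$ rounds. The number of sets used is at most
\[
4ck\left(1+\frac{\ln N}{\ln(U/2)}\right)\le\left(4c+\tfrac12\ln N\right)k,
\]
which is below $\frac23k\ln N$ for large $N$. Hence $\mathrm{P}=\mathrm{NP}$.
\end{proof}

The proof uses only that a voter strictly prefers a committee that meets all $U$ of her parts to one that misses a part. It therefore also applies when her utility is the least number of selected candidates in any of her parts. This is a minimum of $U$ additive functions, so Corollary~\ref{cor:min} is tight up to a constant factor.

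\end{document}
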